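\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\Ms}{\mathbb M^{3\times3}_{sym}}
\newcommand{\MD}{\mathbb M^{3\times3}_{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dive}{\operatorname{div}}

\begin{document}

\title[Unbounded stresses in von Mises plasticity]{Unbounded stresses in three-dimensional\\ Hencky--von Mises plasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the stress of a homogeneous three-dimensional body obeying Hencky's law with the von Mises criterion can be unbounded, and its deviator discontinuous, at an interior point and without body forces. This occurs for an open set of transversely isotropic elasticity tensors. The same holds for every isotropic, pressure-insensitive yield surface of class $C^2$.
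\end{abstract}

\maketitle

\section{Introduction}

The space $BD$ of functions of bounded deformation and its trace theory \cite{ST,Suquet,Temam,B} were developed in order to solve the equations of perfect plasticity. In Hencky's static model without body forces, one looks for a displacement $u$, a stress $\sigma$ and a trace-free plastic strain $p$ such that
\begin{equation}\label{hencky}
\dive\sigma=0,\qquad Eu=\A\sigma+p,\qquad \sigma_D\in K,\qquad p\in N_K(\sigma_D).
\end{equation}
Here $Eu$ is the symmetric gradient, $\A$ is the positive definite tensor of elastic compliances, $\sigma_D$ is the deviator of $\sigma$, and $N_K$ is the normal cone to a convex set $K$. The basic example is the von Mises criterion, for which $K$ is a ball. The displacement may jump, may detach from its boundary datum, and need not be unique. The stress is unique, and it is the main object of the regularity theory.

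For the von Mises criterion, Seregin (see \cite{FS}) and Bensoussan and Frehse \cite{BeF} proved that $\sigma\in H^1_{loc}$. We refer to \cite{D} for evolutions and to \cite{BGM} for other smooth criteria. Bul\'\i\v cek and Frehse \cite{BuF} obtained $BMO$ estimates, which allowed them to dispense with a boundedness assumption on the stress made in earlier work. Continuity is a more delicate matter. It is the property that gives a direct meaning to the product of $\sigma$ with the measure $p$, and to the stress on a slip surface. In two dimensions, criteria for continuity were given by Seregin \cite{S}, and the scalar model was analyzed by Babadjian and Francfort \cite{BF1,BF2}. To our knowledge, it was not known whether the stress of the three-dimensional von Mises model is continuous, or even locally bounded.

\medskip

We prove that both properties fail. According to Theorem \ref{main}, for an open set of constant, transversely isotropic tensors $\A$, system \eqref{hencky} has a solution in $\R^3$ with
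\begin{equation}\label{shape}
\sigma(x)=-\gamma\log|x|\,I+\Sigma\Big(\frac{x}{|x|}\Big),\qquad \gamma>0,
\end{equation}
where $\Sigma$ is Lipschitz on the sphere and $\Sigma_D$ is not constant. The elastic and plastic zones are cones which meet at the origin. The set $K$ may be a ball, or any isotropic convex body with $C^2$ boundary and with $0$ in its interior. By Proposition \ref{minimal}, the field \eqref{shape} is the unique stress of a Dirichlet problem in $BD$, and no minimizing displacement of that problem is Lipschitz near the origin. Thus, for general elasticity tensors, $BMO$ regularity of the stress cannot be improved to $L^\infty_{loc}$ or to $VMO$, and $H^1_{loc}$ cannot be improved to $W^{1,3}_{loc}$.

Singular minimizers of convex functionals go back to Ne\v cas \cite{N}, and three-dimensional examples are due to \v Sver\'ak and Yan \cite{SY1,SY2} and to Mooney and Savin \cite{MS}. In those works a homogeneous map is chosen first, and an integrand is then built around it. That freedom is not available here, since the nonlinearity is prescribed and only five elastic constants can be selected. The tensors that we use are strongly anisotropic, and they couple the pressure with the deviatoric strain. We do not settle the case of isotropic elasticity, nor that of Prandtl--Reuss evolutions starting from smooth data.

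\medskip

The construction can be described as follows. We look for an axisymmetric solution which, up to logarithmic terms, depends only on $t=x_3/\sqrt{x_1^2+x_2^2}$. Stresses of this form are familiar from Shield's solution for flow in a conical channel \cite{Shield}. The tensor $\A$ contains a small parameter $\delta$ and a coupling constant $\beta>0$. When $\delta=0$, the normalized shear stress $\tau$ and a normalized derivative $k$ of the displacement formally satisfy
\[
(1-t^2)\tau'+t\tau=1,\qquad (1-t^2)k'+tk=\beta .
\]
These equations degenerate on the two cones $t=\pm1$. Regularity on the axis determines the solution for $|t|>1$, while between the cones
\[
(\tau,k)=t\,(1,\beta)+\sqrt{1-t^2}\,(U_*,V_*).
\]
For $\delta>0$, each cone is replaced by a thin layer, which selects the vector $(U_*,V_*)$. In an elastic material the upper and the lower layer select opposite nonzero vectors, and there is no solution. In a plastic material, the axial stress may differ slightly on the two cones, so that the layers yield at different values of the shear stress. We compute the effect of yielding on $(U_*,V_*)$, and show by a topological argument that the two selections can be made to agree.

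\medskip

Section \ref{sec:not} fixes the notation and the assumptions. In Section \ref{sec:ode} we reduce \eqref{hencky} to ordinary differential equations. The layer is studied in Section \ref{sec:layer}, and the limit $\delta\to0$ is justified in Section \ref{sec:limit}. The main results are stated and proved in Section \ref{sec:main}.

\section{Notation}\label{sec:not}

\subsection{Matrices}

We write $\Ms$ for the symmetric matrices, with scalar product $S:S'$, and $\MD$ for the trace-free ones. We set $S_D=S-\frac13(\tr S)I$, and $\odot$ is the symmetrized tensor product. Matrices of the form
\[
M(q,s,d,\tau):=\begin{pmatrix}q-s+d&0&\tau\\0&q-s-d&0\\ \tau&0&q\end{pmatrix}
\]
are called \emph{meridian}. They are the symmetric matrices fixed by the reflection $x_2\mapsto-x_2$. For $S\in\Ms$,
\begin{equation}\label{pairing}
S:M(q,s,d,\tau)=q\tr S-s(S_{11}+S_{22})+d(S_{11}-S_{22})+2\tau S_{13}.
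\end{equation}
Cylindrical coordinates are denoted by $(\rho,\vartheta,z)$, and their frame by $(e_\rho,e_\vartheta,e_3)$.

\subsection{Elasticity tensors}

For $S\in\Ms$ put
\begin{gather*}
q=S_{33},\qquad s=S_{33}-\tfrac12(S_{11}+S_{22}),\\
d^2=\tfrac14(S_{11}-S_{22})^2+S_{12}^2,\qquad \tau^2=S_{13}^2+S_{23}^2 .
\end{gather*}
The transversely isotropic tensors with axis $e_3$ correspond to the linear combinations of the quadratic forms $q^2$, $qs$, $s^2$, $\tau^2$ and $d^2$. Up to a positive factor, the positive definite ones are therefore given by
\begin{equation}\label{A}
\A S:S=\alpha q^2+2\beta qs+\frac{s^2}{g}+\delta^2\tau^2+\frac{d^2}{\delta^2},
\qquad g,\delta>0,\quad \alpha>\beta^2g .
\end{equation}
The factor plays no role in \eqref{hencky}, as it can be absorbed in $u$ and $p$. Such a tensor maps meridian matrices to meridian matrices.

\subsection{Yield sets}\label{ss:K}

Throughout the paper, $K\subset\MD$ is a compact convex set with $0$ in its interior and with boundary of class $C^2$. We assume that it is isotropic, that is, $QKQ^T=K$ for all $Q\in O(3)$. Examples are the von Mises criterion and the Hosford criteria with even exponent. Multiplying $K$, $u$, $\sigma$ and $p$ by the same constant, we may suppose that
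\[
S_*:=3(e_3\otimes e_3)_D=M(0,3,0,0)_D\in\partial K .
\]

\begin{lem}\label{yield}
There exist a neighborhood $\mathcal N$ of $(3,0,0)$ and a convex $C^2$ function $\Upsilon(\tau,d)$, defined near $0$ and even in $\tau$, with
\[
\Upsilon(0)=0,\qquad\nabla\Upsilon(0)=0,\qquad\Upsilon_{\tau\tau}(0)=1,
\]
such that the following holds for $(s,d,\tau)\in\mathcal N$. The matrix $M(q,s,d,\tau)_D$ belongs to $K$ if and only if $s-3+\Upsilon(\tau,d)\le0$, with equality exactly on $\partial K$. At such a boundary point, an outer normal to $K$ is the meridian matrix $n$ defined by
\begin{equation}\label{normal}
\tr n=0,\quad n_{11}+n_{22}=-1,\quad n_{11}-n_{22}=\Upsilon_d,\quad 2n_{13}=\Upsilon_\tau .
\end{equation}
\end{lem}

\begin{proof}
The unit outer normal at $S_*$ is invariant under rotations about $e_3$, so it is a positive multiple of $S_*$. The implicit function theorem gives $\Upsilon$, with $\Upsilon(0)=0$ and $\nabla\Upsilon(0)=0$. This function is convex because $K$ is, and it is even in $\tau$ because of the reflection $x_3\mapsto-x_3$. By the reflection $x_2\mapsto-x_2$, the normal at a meridian matrix is meridian, and \eqref{normal} follows from \eqref{pairing}. Finally, $3(v\otimes v)_D\in\partial K$ for $v=(\sin\psi,0,\cos\psi)$. This reads
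\[
\Upsilon\big(3\sin\psi\cos\psi,\tfrac32\sin^2\psi\big)=\tfrac92\sin^2\psi ,
\]
and an expansion at $\psi=0$ gives $\Upsilon_{\tau\tau}(0)=1$.
\end{proof}

For the von Mises criterion, $\Upsilon(\tau,d)=3-\sqrt{9-3\tau^2-3d^2}$.

\subsection{The Dirichlet problem in $BD$}\label{ss:BD}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain with outer normal $\nu_\Omega$. By \cite[Theorem 3.2]{B}, every $v\in BD(\Omega)$ has a trace in $L^1(\partial\Omega;\R^3)$, still denoted by $v$, and
\begin{equation}\label{green}
\int_\Omega v\cdot\dive S\,dx+\int_\Omega S:dEv=\int_{\partial\Omega}S:(v\odot\nu_\Omega)\,d\mathcal H^2
\end{equation}
for all $S\in C^1(\R^3;\Ms)$.

Given $w\in H^1(\Omega;\R^3)$, a triple $(v,e,m)$ is \emph{admissible} if $v\in BD(\Omega)$, $e\in L^2(\Omega;\Ms)$, $m$ is a finite $\MD$-valued measure on $\overline\Omega$, and
\[
Ev=e+m\ \text{ in }\Omega,\qquad m=(w-v)\odot\nu_\Omega\,\mathcal H^2\ \text{ on }\partial\Omega .
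\]
Let $H_K$ be the support function of $K$. Hencky's problem consists in minimizing
\[
\mathcal E(v,e,m):=\frac12\int_\Omega\A^{-1}e:e\,dx+\int_{\overline\Omega}H_K\Big(\frac{dm}{d|m|}\Big)\,d|m|
\]
among admissible triples. The stress of a minimizer is $\A^{-1}e$.

\section{Self-similar solutions}\label{sec:ode}

In this section the construction is reduced to a matching condition for a system of ordinary differential equations. We use the parameters
\begin{equation}\label{param}
(a,\beta,b,\theta,Y),\qquad\text{where }\ \beta,b,\theta>0,\quad a>\beta^2,\quad Y\in\R .
\end{equation}
They vary in a compact subset $\mathcal P$ of this range, and $\delta>0$ is small depending on $\mathcal P$ and $K$. The tensor $\A$ is given by \eqref{A}, with
\begin{equation}\label{scaling}
g=b\theta^2\delta^4,\qquad\alpha=ag,\qquad\text{and we set}\quad\gamma=b\theta\delta^3 .
\end{equation}
Note that $\gamma^2/g=b\delta^2$ and $g/\gamma=\theta\delta$. Let
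\[
\phi(\tau,d):=\gamma^{-2}\Upsilon(\gamma\tau,\gamma\delta^2d).
\]
By Lemma \ref{yield}, on every bounded set we have, as $\delta\to0$,
\begin{equation}\label{phi}
\phi\to\tfrac12\tau^2\ \text{ in }C^2,\qquad|\phi_d|+|\nabla\phi_d|\le C\delta^2 .
\end{equation}

For functions of one variable $t$, define
\[
Df:=tf'-f,\qquad Lf:=f'-tDf=(1-t^2)f'+tf .
\]
The unknowns are locally Lipschitz functions $W=(\tau,k)$ and $y$. They are required to satisfy, almost everywhere,
\begin{align}
L\tau+\gamma ts'+\delta^2(2d-td')&=1,\label{E1}\\
Lk-\delta^2\Gamma'-\alpha tD\tau-\beta\gamma ts'&=\alpha+\beta,\label{E2}\\
y'&=\theta D(k-\beta\tau),\label{E3}
\end{align}
where the locally Lipschitz functions $\lambda$, $s$, $\Gamma$, $d$ are related to them by
\begin{equation}\label{C}
\begin{aligned}
\lambda&=\big(\phi(\tau,d)-\phi(1,0)+\delta y\big)^+,&\qquad s&=\delta y-\phi(1,0)-\lambda,\\
\Gamma&=\tau+b\lambda\phi_\tau(\tau,d),& d&=\tfrac\beta2-tk-b\lambda\phi_d(\tau,d).
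\end{aligned}
\end{equation}
We first solve this system near the axis, where the material will be elastic.

\begin{lem}\label{polar}
For small $\delta$, system \eqref{E1}--\eqref{C} has a solution on $[2,\infty)$ with $y(2)=-Y$, depending continuously on the parameters, such that
\begin{equation}\label{polarest}
W=\big(t-\sqrt{t^2-1}\big)(1,\beta)+O(\delta^2t^{-3}),\qquad y=-Y+O(\delta^2).
\end{equation}
Moreover $\lambda=0$ and $s+\phi(\tau,d)\le-\frac14$, and $tW$ and $y$ are analytic functions of $t^{-2}\in[0,\frac14]$.
\end{lem}

\begin{proof}
If $\lambda=0$, then $\Gamma=\tau$, $2d-td'=\beta+tDk$ and $\gamma s'=gD(k-\beta\tau)$. Equations \eqref{E1}--\eqref{E2} become $B_0W'-tB_1DW=B_1(1,\beta)$, where
\begin{align*}
B_0W&=(\tau,\ k-\delta^2\tau),\\
B_1W&=\big(\tau-\delta^2k-g(k-\beta\tau),\ k+\alpha\tau+\beta g(k-\beta\tau)\big).
\end{align*}
With $N:=B_1^{-1}B_0=I+O(\delta^2)$, this is $NW'-tDW=(1,\beta)$. A solution is
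\[
W=\big(tI-\sqrt{t^2I-N}\big)N^{-1}(1,\beta)=\sum_{j\ge1}c_j\,t^{1-2j}N^{j-1}(1,\beta),
\]
where $1-\sqrt{1-z}=\sum_{j\geq1}c_jz^j$. The term $j=1$ does not depend on $N$ and does not contribute to $k-\beta\tau$. Integrating \eqref{E3} term by term, we obtain \eqref{polarest} and the analyticity.

For small $\delta$ we have $|\tau|\le\frac12$, and $d=\frac\beta2-tk$ is bounded. Hence, by \eqref{phi}, $\phi(\tau,d)-\phi(1,0)+\delta y\le-\frac14$, and \eqref{C} does hold with $\lambda=0$.
\end{proof}

Two continuations of these solutions will describe the upper and the lower half-space.

\begin{prop}\label{reduction}
Let $(W^\pm,y^\pm)$ be two solutions of \eqref{E1}--\eqref{C} on $[0,\infty)$, with the same $a,\beta,b,\theta,\delta$. Assume that on $[2,\infty)$ they are given by Lemma \ref{polar} for some values $Y^\pm$, and that $(3+\gamma^2s^\pm,\gamma\delta^2d^\pm,\gamma\tau^\pm)$ takes its values in $\mathcal N$. If
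\begin{equation}\label{match}
W^+(0)+W^-(0)=0,\qquad y^+(0)=y^-(0),
\end{equation}
then \eqref{hencky} has a solution in $\R^3$ of the form
\begin{equation}\label{form}
\begin{gathered}
\sigma(x)=-\gamma\log|x|\,I+\Sigma(x/|x|),\qquad p(x)=p_0(x/|x|),\\
u(x)=-\gamma\log|x|\,(\A I)x+u_1(x).
\end{gathered}
\end{equation}
Here $\Sigma$ and $p_0$ are Lipschitz on the unit sphere, and $u_1$ is Lipschitz and positively $1$-homogeneous. Furthermore, $\Sigma_D$ takes values both in the interior and on the boundary of $K$.
\end{prop}

\begin{proof}
{\bf Step 1.} Since $\phi$ is even in $\tau$, the system is invariant under the reflection $t\mapsto-t$, with $\tau,k,\Gamma$ changing sign and $y,\lambda,s,d$ unchanged. By \eqref{match}, the first solution and the reflection of the second one join into a locally Lipschitz solution on $\R$.

Let $q$ be a primitive of $D\tau$. Define $f$, and then $h'$, by
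\begin{align}
tk-2f-\tfrac\beta2&=\beta q+\frac3{g\gamma}+\frac\gamma g(s+\lambda),\label{f}\\
h'+2f+\tfrac\beta2-tk&=\alpha q+\beta\Big(\frac3\gamma+\gamma s\Big).\label{h}
\end{align}
As $(s+\lambda)'=\delta y'$, equation \eqref{E3} gives $f'=k$. Consequently $h''=Dk+\alpha D\tau+\beta\gamma s'$. By \eqref{E2}, the two sides of
\begin{equation}\label{shear}
k-(\alpha+\beta)t+h-th'=\delta^2\Gamma
\end{equation}
have the same derivative. We choose $h(0)$ so that \eqref{shear} holds on $\R$.

\medskip

{\bf Step 2.} For $\rho>0$ and $t=z/\rho$, we set, in the frame $(e_\rho,e_\vartheta,e_3)$,
\begin{gather*}
\sigma=M\big(\gamma(q-\log\rho),\ 3+\gamma^2s,\ \gamma\delta^2d,\ \gamma\tau\big),\qquad p=b\delta^2\lambda\,n,\\
u_\rho=\gamma\rho\big(\tfrac\beta2\log\rho+f\big),\qquad u_\vartheta=0,\qquad u_z=\gamma\big(\rho h-(\alpha+\beta)z\log\rho\big).
\end{gather*}
The matrix $n$ is given by \eqref{normal} at the point $(\gamma\tau,\gamma\delta^2d)$, where $\Upsilon_\tau=\gamma\phi_\tau$ and $\Upsilon_d=\gamma\delta^{-2}\phi_d$.

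The first line of \eqref{C} implies that $\lambda\ge0$, $s+\phi\le0$ and $\lambda(s+\phi)=0$. By Lemma \ref{yield} and the isotropy of $K$, we get $\sigma_D\in K$ and $p\in N_K(\sigma_D)$.

On functions of $t$ one has $\rho\partial_\rho=-t\partial_t$ and $\rho\partial_z=\partial_t$. The two nontrivial components of $\dive\sigma$ are thus
\begin{align*}
\partial_\rho\sigma_{\rho z}+\partial_z\sigma_{zz}+\frac{\sigma_{\rho z}}\rho&=\frac\gamma\rho\,(q'-D\tau),\\
\partial_\rho\sigma_{\rho\rho}+\partial_z\sigma_{\rho z}+\frac{\sigma_{\rho\rho}-\sigma_{\vartheta\vartheta}}\rho
&=\frac\gamma\rho\big(\tau'-tq'+\gamma ts'+\delta^2(2d-td')-1\big).
\end{align*}
They vanish by the definition of $q$ and by \eqref{E1}.

The matrix $E=Eu$ is meridian in the cylindrical frame, and
\begin{align*}
-(E_{\rho\rho}+E_{\vartheta\vartheta})&=\gamma\big(tk-2f-\tfrac\beta2-\beta\log\rho\big),\\
\tr E&=\gamma\big(h'+2f+\tfrac\beta2-tk-\alpha\log\rho\big),\\
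2E_{\rho z}&=\gamma\big(k-(\alpha+\beta)t+h-th'\big),\\
E_{\rho\rho}-E_{\vartheta\vartheta}&=\gamma\big(\tfrac\beta2-tk\big).
\end{align*}
By \eqref{pairing}, \eqref{A} and \eqref{normal}, the same four quantities for $\A\sigma+p$ are, in order,
\begin{gather*}
\beta\gamma(q-\log\rho)+\frac{3+\gamma^2(s+\lambda)}g,\qquad \alpha\gamma(q-\log\rho)+\beta(3+\gamma^2s),\\
\gamma\delta^2\Gamma,\qquad\gamma(d+b\lambda\phi_d).
\end{gather*}
Hence $Eu=\A\sigma+p$, by \eqref{f}, \eqref{h}, \eqref{shear} and \eqref{C}.

\medskip

{\bf Step 3.} It remains to consider the axis. By Lemma \ref{polar}, $D\tau=-1/t+O(|t|^{-3})$ as $t\to\pm\infty$. The functions $q+\frac12\log(1+t^2)$, $s$, $d$ and $\tau$ are smooth in $1/|t|$ up to $t=\pm\infty$, where the last two vanish. Since $|x|=\rho\sqrt{1+t^2}$, the stress has the form \eqref{form} with $\Sigma$ Lipschitz. In particular $\sigma\in W^{1,1}_{loc}(\R^3)$, so that $\dive\sigma=0$ in the sense of distributions in $\R^3$. The field $p_0$ is Lipschitz because it vanishes near the poles.

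We have $\A I=\operatorname{diag}(-\frac\beta2,-\frac\beta2,\alpha+\beta)$, so $u_1:=u+\gamma\log|x|(\A I)x$ is $1$-homogeneous. Off the axis, $Eu_1$ is bounded by Step 2. The skew part of $\nabla u_1$ is bounded as well, since $\partial_zu_\rho-\partial_\rho u_z=\gamma(2k-\delta^2\Gamma)$. Thus $u_1$ extends to a Lipschitz map on $\R^3$.

Near the poles, $\Sigma_D$ lies in the interior of $K$ by Lemma \ref{polar}. If this were true on the whole sphere, then $p=0$, and $u$ would solve the elliptic system $\dive(\A^{-1}Eu)=0$, which has constant coefficients. Then $\sigma$ would be smooth, contradicting $\gamma>0$.
\end{proof}

\section{The transition layer}\label{sec:layer}

We now study the problem that governs the passage through the cone $t=1$. Given $\beta,b>0$ and $Y\in\R$, it consists in finding locally Lipschitz functions $U,V$ of $\xi\in\R$ such that
\begin{equation}\label{layer}
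\begin{gathered}
2\xi U'-2V'=U,\qquad 2\xi V'+2\big(U+b(U-Y)^+\big)'=V,\\
\lim_{\xi\to+\infty}\xi^{-1/2}(U,V)=-(1,\beta).
\end{gathered}
\end{equation}
Put $\mu=1$ on an interval where $U\le Y$, and $\mu=1+b$ on an interval where $U\geq Y$. On such an interval the equations read
\begin{equation}\label{linear}
U'=\frac{\xi U+V}{2(\xi^2+\mu)},\qquad V'=\frac{\xi V-\mu U}{2(\xi^2+\mu)} .
\end{equation}
Define $r=r_\mu(\xi)>0$ by $\xi=\mu/(4r^2)-r^2$. This function is decreasing, and $r^2+\mu/(4r^2)=\sqrt{\xi^2+\mu}$. The solutions of \eqref{linear} are
\begin{equation}\label{general}
U=c_1r+\frac{c_2}{2r},\qquad V=c_2r-\frac{\mu c_1}{2r},
\end{equation}
and the constants are recovered from
\begin{equation}\label{constants}
c_1=\frac{Ur-V/(2r)}{\sqrt{\xi^2+\mu}},\qquad c_2=\frac{Vr+\mu U/(2r)}{\sqrt{\xi^2+\mu}} .
\end{equation}

The condition at $+\infty$ forces $U<Y$ for large $\xi$, and then
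\begin{equation}\label{incoming}
U=\beta r_1-\frac1{2r_1},\qquad V=-r_1-\frac\beta{2r_1}.
\end{equation}
This solution has a unique continuation to $\R$. Indeed, in the variables
\[
X_1=\xi U-V,\qquad X_2=\xi V+U+b(U-Y)^+,
\]
the system is $X'=\frac32(U,V)$. The identity $\xi X_1+X_2=(1+\xi^2)U+b(U-Y)^+$ shows that $(U,V)$ is a Lipschitz function of $X$, locally uniformly in $\xi$. So \eqref{layer} has exactly one solution. We set
\begin{equation}\label{out}
(U_*,V_*)(\beta,b,Y):=\lim_{\xi\to-\infty}|\xi|^{-1/2}(U,V).
\end{equation}
Proposition \ref{convergence} will show that this limit always exists. If \eqref{general} holds near $-\infty$, the limit is $(c_1,c_2)$.

The function $U$ in \eqref{incoming} has negative derivative and maps $\R$ onto $\R$. Let $\xi_0$ be the point where it equals $Y$, and let $V_0=V(\xi_0)$. Then \eqref{incoming} is valid on $[\xi_0,\infty)$, and, by \eqref{linear},
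\begin{equation}\label{entry}
V_0<0,\qquad\xi_0Y+V_0<0 .
\end{equation}

In the next two lemmas $\beta$ is fixed and $b$ is large. The first one concerns a high threshold $Y$, for which yielding persists on the whole half-line $\xi<\xi_0$.

\begin{lem}\label{high}
Locally uniformly with respect to $\zeta\in(0,\infty)$,
\[
\lim_{b\to\infty}(U_*,V_*)(\beta,b,\zeta\sqrt b)=\Big(\beta,\ \frac{\beta^3}{2\zeta^2}-1\Big).
\]
\end{lem}

\begin{proof}
Let $Y=\zeta\sqrt b$ and $\mu=1+b$. By \eqref{incoming},
\[
r_1(\xi_0)\sim Y/\beta,\qquad V_0\sim-Y/\beta,\qquad\xi_0\sim-Y^2/\beta^2 .
\]
Since $\mu=o(\xi_0^2)$, we also have $r_\mu(\xi_0)\sim Y/\beta$ and $\sqrt{\xi_0^2+\mu}\sim Y^2/\beta^2$. By \eqref{constants}, the solution of \eqref{linear} with value $(Y,V_0)$ at $\xi_0$ has
\[
c_1\to\beta,\qquad c_2\to-1+\frac{\beta^3}{2\zeta^2}.
\]
For large $b$ and $r\ge r_\mu(\xi_0)$, it follows that $dU/dr=c_1-c_2/(2r^2)>0$. Thus $U>Y$ on $(-\infty,\xi_0)$, and we have found the solution of \eqref{layer}.
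\end{proof}

For a negative threshold, yielding takes place only on a bounded interval, and it reverses the sign of $U_*$.

\begin{lem}\label{low}
As $b\to\infty$, $(U_*,V_*)(\beta,b,Y)$ converges, locally uniformly with respect to $Y\in(-\infty,0)$, to a continuous function $(U_\infty,V_\infty)(Y)$. Moreover
\begin{equation}\label{signs}
V_\infty<\beta U_\infty<0,\qquad\lim_{Y\to0^-}U_\infty(Y)=0,\qquad\lim_{Y\to-\infty}U_\infty(Y)=-\frac2{3\sqrt3}.
\end{equation}
\end{lem}

\begin{proof}
{\bf Step 1.} Let $\e=1/b$ and write $U=Y+\e\ell$. System \eqref{linear} with $\mu=1+b$ becomes
\[
\ell'=\frac{\xi(Y+\e\ell)+V}{2(1+\e(1+\xi^2))},\qquad
V'=\frac{\e\xi V-(1+\e)(Y+\e\ell)}{2(1+\e(1+\xi^2))}.
\]
We solve it with $(\ell,V)(\xi_0)=(0,V_0)$. The system is linear and depends smoothly on $\e\ge0$. For $\e=0$ we find $V'=-Y/2$ and
\[
\ell=\tfrac12(\xi_0Y+V_0)(\xi-\xi_0)+\tfrac18Y(\xi-\xi_0)^2 .
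\]
By \eqref{entry} and $Y<0$, this concave parabola has a second simple zero $\xi_1<\xi_0$, and
\begin{equation}\label{exit}
\xi_1=-3\xi_0-\frac{4V_0}Y,\qquad V(\xi_1)=3V_0+2\xi_0Y .
\end{equation}
Therefore, for small $\e\geq0$ and locally uniformly in $Y$, the function $\ell$ is positive on an interval $(\xi_1^\e,\xi_0)$, with $\ell(\xi_1^\e)=0$ and $\ell'(\xi_1^\e)>0$. The point $\xi_1^\e$ and the value $V(\xi_1^\e)$ are continuous in $(\e,Y)$.

\medskip

{\bf Step 2.} To the left of $\xi_1^\e$ we continue the solution by \eqref{general} with $\mu=1$, also when $\e=0$. At $\xi_1^\e$ we have $U=Y<0$ and $\xi U+V>0$, hence $dU/dr<0$. It follows that
\[
2c_1=\frac Ur+\frac{dU}{dr}<0 .
\]
The derivative $dU/dr=c_1-c_2/(2r^2)$ is monotone in $r$ and tends to $c_1$, so it stays negative as $r$ increases. Thus $U<Y$ on $(-\infty,\xi_1^\e)$.

For $\e>0$ we have therefore constructed the solution of \eqref{layer}, and $(U_*,V_*)=(c_1,c_2)$. By \eqref{constants}, these constants are continuous in $(\e,Y)$ up to $\e=0$. We define $(U_\infty,V_\infty)$ to be their values at $\e=0$. In particular $U_\infty<0$.

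\medskip

{\bf Step 3.} Consider the profile with $\e=0$, along which $U<0$. On $(\xi_1,\xi_0)$ we have $(V/U)'=-\frac12$, and outside this interval \eqref{linear} gives
\[
\Big(\frac VU\Big)'=-\frac{U^2+V^2}{2(1+\xi^2)U^2}<0 .
\]
Since $V/U\to\beta$ at $+\infty$, we obtain $V_\infty/U_\infty>\beta$. This proves the first assertion in \eqref{signs}.

By \eqref{constants},
\[
U_\infty=\frac1{\sqrt{1+\xi_1^2}}\Big(Yr_1(\xi_1)-\frac{V(\xi_1)}{2r_1(\xi_1)}\Big).
\]
As $Y\to0^-$, the point $\xi_0$ has a finite limit and $V_0$ has a negative one. By \eqref{exit}, $\xi_1\to-\infty$ while $V(\xi_1)$ stays bounded, so $U_\infty\to0$.

As $Y\to-\infty$, \eqref{incoming} gives $\xi_0\sim Y^2$ and $V_0\sim\beta Y$. Then $\xi_1\sim-3Y^2$, $V(\xi_1)\sim2Y^3$ and $r_1(\xi_1)\sim\sqrt3\,|Y|$. We conclude that
\[
U_\infty\to\frac13\Big(-\sqrt3+\frac1{\sqrt3}\Big)=-\frac2{3\sqrt3}.\qedhere
\]
\end{proof}

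\section{Asymptotic behavior of the profiles}\label{sec:limit}

The purpose of this section is to continue the solutions of Lemma \ref{polar} down to $t=0$, and to find their limit as $\delta\to0$. It is convenient to make the nonlinearity globally Lipschitz. Fix $R\ge2$ and let $\overline c:=\max\{-R,\min\{c,R\}\}$ for $c\in\R$. The \emph{truncated system} consists of \eqref{E1}--\eqref{E3} together with
\begin{equation}\label{CR}
\begin{aligned}
\lambda&=\big(\phi(\overline\tau,\overline d)-\phi(1,0)+\overline{\delta y}\big)^+,&\qquad s&=\delta y-\phi(1,0)-\lambda,\\
\Gamma&=\tau+b\lambda\phi_\tau(\overline\tau,\overline d),& d&=\eta-b\lambda\phi_d(\overline\tau,\overline d),
\end{aligned}
\end{equation}
where $\eta:=\frac\beta2-tk$. The limit found below does not depend on $R$, which will allow us to remove the truncation.

\begin{prop}\label{convergence}
The limit \eqref{out} exists and is a continuous function of $(\beta,b,Y)$. Given $\mathcal P$ and $R$, for small $\delta$ the truncated system has a unique Lipschitz solution on $[0,2]$ which agrees at $t=2$ with that of Lemma \ref{polar}. It depends continuously on the parameters. As $\delta\to0$, it converges uniformly on $[0,2]\times\mathcal P$ to $(W_0,y_0)$, where
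\[
W_0=\big(t-\sqrt{t^2-1}\big)(1,\beta),\qquad y_0=-Y\qquad\text{on }[1,2],
\]
and
\begin{equation}\label{outer}
\begin{aligned}
W_0&=t\,(1,\beta)+\sqrt{1-t^2}\,(U_*,V_*),\\
y_0&=-Y+\theta(V_*-\beta U_*)\arccos t
\end{aligned}
\qquad\text{on }[0,1].
\end{equation}
\end{prop}

\begin{proof}
Constants may depend on $K$, $\mathcal P$ and $R$, but not on $\delta$. We write
\[
\omega_0(t):=|1-t^2|,\qquad\omega(t):=\omega_0(t)+\delta^2 .
\]

{\bf Step 1.} We first solve the algebraic relations \eqref{CR}. By \eqref{phi}, the term $b\lambda\phi_d$, as a function of $(\tau,d,y)\in\R^3$, is bounded by $C\delta^2$ and has Lipschitz constant at most $C\delta^2$. By the contraction principle, \eqref{CR} determines $d,\lambda,s,\Gamma$ as Lipschitz functions of $(\tau,\eta,y)$, and $d=\eta+O(\delta^2)$.

For fixed $(d,y)$, the term $\lambda\phi_\tau$ is nondecreasing in $\tau$: on $[-R,R]$ it is the derivative of the convex function $\lambda^2/2$, and it is constant on each of the two remaining half-lines. Its Lipschitz constants with respect to $\tau$, $d$ and $y$ are at most $C$, $C\delta^2$ and $C\delta$.

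Let $\Delta$ denote the difference between two states, and put $J=|\Delta\tau|+|\Delta\eta|+|\Delta y|$. We obtain
\begin{equation}\label{diff}
\Delta d=\Delta\eta+O(\delta^2J),\qquad\Delta s=O(J),\qquad\Delta\Gamma=\mu\,\Delta\tau+O(\delta J)
\end{equation}
for some $\mu\in[1,C]$. For such $\mu$ and for $t\in[0,2]$, the matrix
\[
B:=\begin{pmatrix}1-t^2&\delta^2t^2\\-\delta^2\mu&1-t^2\end{pmatrix}
\]
satisfies $|B|\le C\omega$ and $\det B=\omega_0^2+\delta^4t^2\mu\ge\omega^2/C$. Hence
\begin{equation}\label{B}
|B^{-1}|\le C/\omega\le C\delta^{-2}.
\end{equation}

\medskip

{\bf Step 2.} We prove existence and uniqueness. In terms of
\begin{align*}
Z_1&=(1-t^2)\tau+\gamma ts-\delta^2td,\\
Z_2&=(1-t^2)k-\delta^2\Gamma-\alpha t^2\tau-\beta\gamma ts,\\
Z_3&=y-\theta t(k-\beta\tau),
\end{align*}
equations \eqref{E1}--\eqref{E3} take the form
\begin{equation}\label{Z}
\begin{aligned}
Z_1'&=1-3t\tau+\gamma s-3\delta^2d,\\
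Z_2'&=\alpha+\beta-3tk-3\alpha t\tau-\beta\gamma s,\\
Z_3'&=-2\theta(k-\beta\tau).
\end{aligned}
\end{equation}
At fixed $t$ we have $\Delta\eta=-t\Delta k$ and $|\Delta y|\le|\Delta Z_3|+C|\Delta W|$. By \eqref{diff} and \eqref{scaling},
\[
\Delta(Z_1,Z_2)=B\,\Delta W+O(\delta^3)\big(|\Delta W|+|\Delta Z_3|\big).
\]
For small $\delta$, \eqref{B} then gives $|\Delta W|+|\Delta y|\le C\delta^{-2}|\Delta Z|$. So the continuous map $(W,y)\mapsto Z$ is injective and has closed range. By invariance of domain it is onto $\R^3$.

Its inverse is globally Lipschitz in $Z$, locally Lipschitz in $(t,Z)$, and continuous in the parameters. The Cauchy--Lipschitz theorem applied to \eqref{Z} gives existence on $[0,2]$, uniqueness, and continuous dependence.

\medskip

{\bf Step 3.} We derive estimates that are uniform in $\delta$. Set $\widetilde W:=W-t(1,\beta)$. We apply \eqref{diff} to difference quotients along the solution, and use $|y'|\le C(|W|+|W'|)$ and $Lt=1$. Equations \eqref{E1}--\eqref{E2} give, for almost every $t$ and some $\mu\in[1,C]$ depending on $t$,
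\[
B\widetilde W'+t\widetilde W=O(\delta^2)\big(1+|\widetilde W|\big)+O(\delta^3)|\widetilde W'| .
\]
By \eqref{B}, and since $B=(1-t^2)I+O(\delta^2)$, we deduce that
\begin{equation}\label{est1}
|\widetilde W'|\le\frac C\omega\big(|\widetilde W|+\delta^2\big),\qquad
|L\widetilde W|\le C\delta^2\Big(1+\frac{|\widetilde W|}\omega\Big).
\end{equation}
For $t\ne1$ let $G:=\widetilde W/\sqrt{\omega_0}$. Since $L\sqrt{\omega_0}=0$, we have $|L\widetilde W|=\omega_0^{3/2}|G'|$, and so
\begin{equation}\label{est2}
|G'|\le C\delta^2\omega_0^{-2}\,(1+|G|).
\end{equation}

By \eqref{polarest}, $G(2)=-(1,\beta)+O(\delta^2)$. The integral of $\omega_0^{-2}$ over $[t,2]$ if $t>1$, or over $[0,t]$ if $t<1$, is at most $C/\omega_0(t)$. We now use Gronwall's lemma three times, starting from $t=2$. First, \eqref{est2} shows that $G$ is bounded on $\{t>1,\ \omega_0\ge\delta^2\}$. Next, \eqref{est1} gives $|\widetilde W|\le C\delta$ on the interval $\{\omega_0\le\delta^2\}$, whose length is $O(\delta^2)$. Finally, \eqref{est2} shows that $G$ is bounded on $\{t<1,\ \omega_0\ge\delta^2\}$. Altogether,
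\begin{equation}\label{est3}
|\widetilde W|\le C\sqrt\omega,\qquad|W'|+|y'|\le C/\sqrt\omega\qquad\text{on }[0,2].
\end{equation}
Integrating \eqref{est2} once more, we find that, wherever $\omega_0\ge\delta^2$,
\begin{equation}\label{est4}
|G+(1,\beta)|\le\frac{C\delta^2}{\omega_0}\ \text{ if }t>1,\qquad
|G-W(0)|\le\frac{C\delta^2}{\omega_0}\ \text{ if }t<1 .
\end{equation}

\medskip

{\bf Step 4.} We identify the limit. Consider a sequence $\delta\to0$, along which the parameters converge in $\mathcal P$. By \eqref{est3}, the functions $(W,y)$ are bounded and equicontinuous, so a subsequence converges uniformly. Let $c\in\R^2$ be the limit of $W(0)$. By \eqref{est4}, the limit of $W$ is the function $W_0$ of the statement, with $c$ in place of $(U_*,V_*)$. The same is then true for $y$, by \eqref{E3} and the identity $D\sqrt{1-t^2}=-1/\sqrt{1-t^2}$.

To determine $c$, set
\[
\xi=\frac{t^2-1}{\delta^2},\qquad(U_\delta,V_\delta)(\xi)=\frac{\widetilde W(t)}\delta,\qquad\text{so that}\quad\partial_t=\frac{2t}{\delta^2}\,\partial_\xi .
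\]
By \eqref{est3}, these functions are uniformly bounded and uniformly Lipschitz on bounded intervals. A further subsequence converges locally uniformly to a locally Lipschitz pair $(U,V)$.

For bounded $\xi$ we have $\tau=1+\delta U_\delta+O(\delta^2)$, $k=\beta+\delta V_\delta+O(\delta^2)$ and $y\to-Y$. By \eqref{phi} and \eqref{CR}, locally uniformly in $\xi$,
\begin{gather*}
\frac\lambda\delta\to(U-Y)^+,\qquad\frac{\Gamma-1}\delta\to U+b(U-Y)^+,\\
\frac{d+\beta/2}\delta\to-V,\qquad s\to-\frac12 .
\end{gather*}
After division by $\delta$, equations \eqref{E1}--\eqref{E2} read
\begin{align*}
t\,(U_\delta-2\xi\partial_\xi U_\delta)-2t^2\partial_\xi\frac{d+\beta/2}\delta+2b\theta t^2\partial_\xi s&=O(\delta),\\
t\,(V_\delta-2\xi\partial_\xi V_\delta)-2t\,\partial_\xi\frac{\Gamma-1}\delta-2\beta b\theta t^2\partial_\xi s&=O(\delta^2).
\end{align*}
Passing to the limit in the sense of distributions, we obtain the differential equations in \eqref{layer}. Moreover, \eqref{est4} gives
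\begin{align*}
\big|\xi^{-1/2}(U,V)+(1,\beta)\big|&\le C/\xi&&\text{for }\xi\ge1,\\
\big||\xi|^{-1/2}(U,V)-c\big|&\le C/|\xi|&&\text{for }\xi\le-1 .
\end{align*}
Thus $(U,V)$ is the solution of \eqref{layer}, the limit \eqref{out} exists, and $c=(U_*,V_*)$.

The limit is therefore the same for all subsequences. Since the parameters were allowed to vary along the sequence, a diagonal argument shows that $(U_*,V_*)$ is continuous and that the convergence is uniform on $\mathcal P$.
\end{proof}

\section{Singular stresses}\label{sec:main}

We can now solve the matching conditions \eqref{match}, using Lemma \ref{high} in the upper half-space and Lemma \ref{low} in the lower one. We shall apply the Poincar\'e--Miranda theorem \cite{M}: a continuous map $F$ from a box of $\R^3$ into $\R^3$ has a zero if, for each $i$, the component $F_i$ is negative on one of the two faces orthogonal to the $i$-th axis and positive on the other.

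\begin{thm}\label{main}
Let $K$ be the von Mises ball or, more generally, a set as in Subsection \ref{ss:K}. There is a nonempty open set of positive definite, transversely isotropic tensors $\A$ for which system \eqref{hencky} has a solution in $\R^3$ of the form \eqref{form}, with $\gamma>0$ and with the properties listed in Proposition \ref{reduction}. In particular, $\sigma$ is unbounded near the origin, and $\sigma_D$ has no continuous representative there.

More precisely, for every $\beta\in\big(0,\frac2{3\sqrt3}\big)$ there exists $g_*>0$ with the following property. If $g_0>g_*$ and $a>\beta^2$, then for all sufficiently small $\delta$ the tensor \eqref{A} with $g=g_0\delta^4$ and $\alpha=ag$ belongs to this open set.
\end{thm}

\begin{proof}
{\bf Step 1.} We define the matching map. Given $(a,\beta,g_0)$, the unknowns are $Y<0$, $\zeta>0$ and $\nu>0$. We set
\[
b=\nu\sqrt{g_0},\qquad\theta=\sqrt{g_0/b},\qquad Y^+=\zeta\sqrt b,\qquad Y^-=Y .
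\]
Then $b\theta^2=g_0$, so the tensor $\A$ does not depend on the unknowns. Note also that $Y^+/\theta=\nu\zeta$.

Let $(\tau^\pm,k^\pm,y^\pm)$ be the solutions of Proposition \ref{convergence} associated with $Y^\pm$. Define $F^\delta(Y,\zeta,\nu)\in\R^3$ by
\begin{gather*}
F^\delta_1=\tau^+(0)+\tau^-(0),\qquad F^\delta_2=k^+(0)+k^-(0),\\
F^\delta_3=\frac{y^-(0)-y^+(0)}\theta+\frac\pi2\big(F^\delta_2-\beta F^\delta_1\big).
\end{gather*}
Condition \eqref{match} is equivalent to $F^\delta=0$. Write $(U_*^\pm,V_*^\pm)=(U_*,V_*)(\beta,b,Y^\pm)$. By \eqref{outer}, for any fixed $R$ the map $F^\delta$ converges locally uniformly, as $\delta\to0$, to
\[
F^0=\Big(U_*^++U_*^-,\quad V_*^++V_*^-,\quad\nu\zeta-\frac Y\theta+\pi(V_*^--\beta U_*^-)\Big).
\]

\medskip

{\bf Step 2.} We choose the box. As $g_0\to\infty$, both $b$ and $\theta$ tend to infinity. By Lemmas \ref{high} and \ref{low}, $F^0$ converges locally uniformly to the map with components
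\begin{align*}
F_1^\infty&=\beta+U_\infty(Y),\\
F_2^\infty&=\frac{\beta^3}{2\zeta^2}-1+V_\infty(Y),\\
F_3^\infty&=\nu\zeta+\pi\big(V_\infty(Y)-\beta U_\infty(Y)\big).
\end{align*}
We use \eqref{signs} for each component in turn.

Since $0<\beta<2/(3\sqrt3)$, there are $Y_1<Y_2<0$ such that $F_1^\infty$ is negative for $Y=Y_1$ and positive for $Y=Y_2$.

Since $V_\infty$ is bounded and negative on $[Y_1,Y_2]$, there are $0<\zeta_1<\zeta_2$ such that, for $Y$ in that interval, $F_2^\infty$ is positive for $\zeta=\zeta_1$ and negative for $\zeta=\zeta_2$.

Since $V_\infty-\beta U_\infty$ is continuous and negative, there are $0<\nu_1<\nu_2$ such that, for $(Y,\zeta)\in[Y_1,Y_2]\times[\zeta_1,\zeta_2]$, $F_3^\infty$ is negative for $\nu=\nu_1$ and positive for $\nu=\nu_2$.

Thus $F^\infty$ satisfies the sign conditions of the Poincar\'e--Miranda theorem on
\[
\mathcal B:=[Y_1,Y_2]\times[\zeta_1,\zeta_2]\times[\nu_1,\nu_2].
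\]
These conditions are stable under small uniform perturbations. Hence there exists $g_*$ such that $F^0$ satisfies them whenever $g_0>g_*$.

\medskip

{\bf Step 3.} Fix $g_0>g_*$ and $a>\beta^2$. By the continuity of $(U_*,V_*)$, the map $F^0$ satisfies the sign conditions on $\mathcal B$ for all parameters in a compact neighborhood $\mathcal V$ of $(a,\beta,g_0)$. Let $\mathcal P$ be the compact set of parameters \eqref{param} that arise from $\mathcal V\times\mathcal B$, with either of the values $Y^\pm$.

The limits $W_0=(\tau_0,k_0)$ in Proposition \ref{convergence} are bounded on $[0,2]\times\mathcal P$ and do not depend on $R$. We may therefore fix
\[
R\geq2+\max\big(|\tau_0|+|\tfrac\beta2-tk_0|\big).
\]
By that proposition, there is $\delta_0>0$ such that the following statements hold for all $\delta<\delta_0$, uniformly on $\mathcal V$.
\begin{itemize}
\item[(i)] The map $F^\delta$ is continuous on $\mathcal B$ and satisfies the sign conditions.
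\item[(ii)] The quantities $|\tau^\pm|$, $|d^\pm|$ and $|\delta y^\pm|$ are smaller than $R$, so that \eqref{CR} coincides with \eqref{C}.
\item[(iii)] After extension by Lemma \ref{polar}, the triples $(3+\gamma^2s^\pm,\gamma\delta^2d^\pm,\gamma\tau^\pm)$ belong to $\mathcal N$ on $[0,\infty)$.
\end{itemize}
For (iii) we used that $s^\pm$, $d^\pm$ and $\tau^\pm$ are uniformly bounded, while $\gamma\to0$.

By (i), $F^\delta$ has a zero in $\mathcal B$. By (ii) and (iii), Proposition \ref{reduction} applies at this zero and gives the required solution. Finally, let $(a,\beta,g_0)$ range over the interior of $\mathcal V$, and $\delta$ over $(0,\delta_0)$. The positive multiples of the corresponding tensors \eqref{A} form an open subset of the five-dimensional space of transversely isotropic tensors with axis $e_3$.
\end{proof}

The singularity cannot be avoided by choosing another solution in $BD$ with the same boundary datum. This follows from the integration by parts formula \eqref{green}, by the usual duality argument (see \cite{Temam}).

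\begin{prop}\label{minimal}
Let $(u,\sigma,p)$ be given by Theorem \ref{main}, and let $\Omega$ be a bounded Lipschitz domain containing the origin. Then $(u,\A\sigma,p)$ minimizes $\mathcal E$ for the boundary datum $w=u$. Every minimizer $(v,e,m)$ has stress $\A^{-1}e=\sigma$, and $v$ is not Lipschitz in any neighborhood of the origin.
\end{prop}

\begin{proof}
By \eqref{form}, $u\in H^1(\Omega;\R^3)$, $\sigma\in L^2(\Omega;\Ms)$ and $p$ is bounded. So $(u,\A\sigma,p)$ is admissible. Let $(v,e,m)$ be any admissible triple, and let $\sigma_\e$ be a mollification of $\sigma$ in $\R^3$. Then $\dive\sigma_\e=0$, and $(\sigma_\e)_D\in K$ by convexity. Formula \eqref{green}, applied to $v-u$, gives
\[
\int_\Omega\sigma_\e:(Eu-e)\,dx=\int_{\overline\Omega}\sigma_\e:dm\le\int_{\overline\Omega}H_K\Big(\frac{dm}{d|m|}\Big)\,d|m| .
\]
We let $\e\to0$ and use $Eu=\A\sigma+p$ and $\sigma:p=H_K(p)$. This yields
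\[
\mathcal E(v,e,m)-\mathcal E(u,\A\sigma,p)\ge\frac12\int_\Omega\A^{-1}(e-\A\sigma):(e-\A\sigma)\,dx .
\]
Hence $(u,\A\sigma,p)$ is a minimizer, and $e=\A\sigma$ for every minimizer. Since $m$ is trace-free, every minimizer satisfies
\[
\dive v=\tr\A\sigma=-\gamma(\A I:I)\log|x|+O(1),
\]
which is unbounded near the origin.
\end{proof}

\begin{rem}
The stress \eqref{form} belongs to $BMO$ and to $W^{1,r}_{loc}(\R^3)$ for every $r<3$. Its deviator is $0$-homogeneous and not constant, so it has the same positive mean oscillation on all balls centered at the origin. Therefore neither $\sigma$ nor $\sigma_D$ belongs to $VMO$ or to $W^{1,3}$ near that point. The plastic strain, on the other hand, is bounded, and the displacement is continuous. The singularity thus occurs without any slip surface.
\end{rem}

\end{document}
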